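\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathcal T}
\newcommand{\OO}{\mathcal O}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\Co}{\operatorname{Co}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Existence of coorbit theories]{Existence of coorbit theories on nonunimodular semidirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which representations of a nonunimodular group $G=\R^d\rtimes H$ carry a coorbit theory, assuming that $H$ acts properly on their spectrum. If the multiplicity function is lower semicontinuous up to a null set, we construct an admissible vector whose kernel lies in $L^p(G)$ for every $p>1$. This applies to every admissible algebraic dilation group and to a large class of mock metaplectic representations. Semicontinuity is necessary for convolution with the kernel to be bounded on a single $L^p(G)$ with $p\neq2$. Under a cocompactness assumption it is also sufficient, for all $1<p<\infty$ at once, and it characterizes the representations whose coorbit spaces can be discretized. In particular we obtain Banach frames and atomic decompositions for Schr\"odingerlets in every dimension.
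\end{abstract}

\maketitle

\section{Introduction}

Many transforms of signal analysis test a signal against the orbit of one vector. If $\pi$ is a unitary representation of a locally compact group $G$, a vector $u$ is called \emph{admissible} when the voice transform $V_uf(x)=\scal{f}{\pi(x)u}$ is an isometry into $L^2(G)$. Coorbit spaces arise by asking that the voice lie in $L^p(G)$ instead. How much of their theory is available depends on the kernel $K=V_uu$, and three conditions have emerged:

\smallskip
\noindent(K1) $K\in L^1(G)$;\\
(K2) $K\in\T=\bigcap_{1<p<\infty}L^p(G)$;\\
(K3) the projection $P_KF=F*K$ is bounded on $L^p(G)$.
\smallskip

Condition (K1) is that of Feichtinger and Gr\"ochenig \cite{FG}. It is known to be attainable for dilation groups with a proper cocompact dual action \cite{CFT,FV}. However, it forces the dual of $G$ to contain a compact open set, and this excludes a dilation group as simple as $\{\operatorname{diag}(2^t,3^{-t})\}$ \cite{GKT}.

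Dahlke, De Mari, De Vito, Labate, Steidl, Teschke and Vigogna \cite{D1} showed that (K2) suffices to construct coorbit spaces. They had in view the mock metaplectic representations of \cite{DD}, and they verified (K2) for band-limited functions, Shannon wavelets and planar Schr\"odingerlets. It was then shown in \cite{D2} that (K3) is necessary for a stable discretization; see \cite{D3} for a recent alternative in Fr\'echet spaces. For Schr\"odingerlets, Hilbert frames were constructed in \cite{A}, where Banach frames were left open and the boundedness of a convolution operator was named as the obstacle.

These works leave the existence question unanswered: \emph{which representations have an admissible vector satisfying} (K2) \emph{and} (K3)? For $G=\R^d$ the kernel is determined by the representation, and (K3) is the problem of idempotent multipliers. Such a multiplier is the indicator of an open set, up to a null set \cite{LO1}, but the converse fails even for the ball \cite{Fe}. We show that on nonunimodular semidirect products the freedom in the choice of $u$ leads to a simple answer.

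Let $G=\R^d\rtimes H$, with $H$ acting properly on the spectrum of $\pi$. Call $\pi$ \emph{semicontinuous} if its multiplicity function is lower semicontinuous up to a null set (Section~\ref{mult}). We prove the following.
\begin{itemize}
\item Every semicontinuous representation has an admissible vector satisfying (K2). In particular, for an algebraic dilation group, (K2) can be achieved as soon as any admissible wavelet exists.
\item If (K3) holds for one admissible vector and one $p\ne2$, then $\pi$ is semicontinuous.
\item Conversely, under Assumption~\ref{A2} below, every semicontinuous representation has an admissible vector satisfying (K2) and (K3) for all $1<p<\infty$. Its coorbit spaces have Banach frames and atomic decompositions.
\end{itemize}
Assumption~\ref{A2} holds for all nonunimodular groups with diagonal dilations, for the Schr\"odingerlet groups, and for algebraic $H$ such that $\R_+H$ has an open orbit. We do not know whether it can be dropped. Also, our sampling sets are locally finite and carry quadrature weights; we do not claim that they are relatively separated.

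Let us describe the construction. We cut $\pi$ into pieces, indexed by cubes in flat cross-sections of the dual orbits and by representations of the stabilizers. The boundary of a piece is a union of orbits, and is in general curved, so an ordinary cutoff would behave like the ball multiplier. The main new idea is to let $u$ concentrate on the cross-section as the boundary is approached. The kernel then sees only the flat faces of the cube. Next we move the pieces by powers of an element of modulus different from one, which makes their norms summable. This use of the modular function goes back to F\"uhr \cite{Fu} and to the Schr\"odingerlets of \cite{D1}. Here it also puts the pieces in lacunary position, so that square functions and maximal functions can be combined in the manner of C\'ordoba and R.~Fefferman \cite{CF}. The necessity of semicontinuity rests on the work of Lebedev and Olevski\u{\i} \cite{LO1,LO2}.

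Section~\ref{setting} fixes the setting, Section~\ref{main} contains the main results, and Section~\ref{examples} the examples. Three auxiliary lemmas are proved in the appendix.

\section{Semidirect products}\label{setting}

\subsection{Background}
Let $H$ be a second countable Lie group acting linearly on $\R^d$, and let $G=\R^d\rtimes H$. In the coordinates $x=bh$, the left Haar measure is $|\det h|^{-1}db\,dh$ and the modular function is $\Delta(bh)=\Delta_H(h)/|\det h|$. In the coordinates $x=hb$, the Haar measure is $dh\,db$. The dual action is $h\cdot\xi={}^th^{-1}\xi$. Compact groups carry their normalized Haar measure. The following assumption is in force throughout.

\begin{ass}\label{A1}
The group $G$ is not unimodular, and $\OO\subset\R^d$ is an open invariant set on which the dual action of $H$ is proper.
\end{ass}

For a unitary representation $\pi$ on a separable space, write $\pi(b)=\int e^{-2\pi i\scal b\xi}dE(\xi)$ for $b\in\R^d$. We say that $\pi$ \emph{lives on} $\OO$ if $E$ vanishes on null sets and outside $\OO$. When $\OO$ is conull, every representation with an admissible vector lives on $\OO$. The \emph{spectrum} of a vector $u$ is the support of $\scal{E(\cdot)u}{u}$.

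The \emph{kernel} of $u$ is $K=V_uu$. It satisfies $K(x^{-1})=\overline{K(x)}$, and $P_K=V_uV_u^*$ whenever $V_u$ is bounded into $L^2(G)$. Let $\Pi_\Omega$ be the Fourier multiplier $1_\Omega$ acting in the variable $b$ of $x=hb$. Since $V_uf(hb)=\scal{\pi(h)^{-1}f}{\pi(b)u}$, we have
\begin{equation}\label{spec}
\Pi_\Omega V_u=V_u\qquad\text{if the spectrum of $u$ lies in }\Omega .
\end{equation}

Let $\alpha$ be an automorphism of $G$ which preserves $\R^d$ and multiplies the Haar measure by $|\alpha|$. If $u$ is admissible for $\pi$, then $|\alpha|^{-1/2}u$ is admissible for $\pi\circ\alpha^{-1}$. Its spectrum is the image of that of $u$ under the dual action of $\alpha$, and its kernel $K^\alpha=|\alpha|^{-1}K\circ\alpha^{-1}$ satisfies
\begin{equation}\label{aut}
\|K^\alpha\|_p=|\alpha|^{-1/p'}\|K\|_p,\qquad F*K^\alpha(x)=\int_GF(x\alpha(y))\overline{K(y)}\,dy .
\end{equation}
For $\alpha(x)=gxg^{-1}$ we have $|\alpha|=\Delta(g)^{-1}$ and $\pi\circ\alpha^{-1}\simeq\pi$.

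A \emph{weight} is a continuous function $w\geq1$ with $w(xy)\le w(x)w(y)$ and $w(x^{-1})=w(x)$. As in \cite{D1}, we put $\|F\|_{p,w}=\|wF\|_p$ and $\T_w=\bigcap_{1<p<\infty}L^p_w(G)$. We call $w$ \emph{slowly growing} if $w(h^n)^{1/n}\to1$ for all $h\in H$, and $w(b)\lesssim_\theta(1+|b|)^\theta$ for all $\theta>0$. Examples are $w=1$ and the powers of $1+\log(\|x\|\|x^{-1}\|)$, where $x$ is viewed as an affine matrix.

\subsection{Slices}
A \emph{slice} is a pair $(Z,L)$ with the following properties. The set $Z\subset\OO$ is open in an affine subspace, possibly a point. The group $L\subset H$ is compact and fixes $Z$ pointwise. Finally, $(hL,z)\mapsto h\cdot z$ is a diffeomorphism from $H/L\times Z$ onto an open set $H\cdot Z$, called the \emph{tube} of the slice.

A point $\xi\in\OO$ with stabilizer $L$ is \emph{regular} if the fixed space of $L$ and the tangent space $T_\xi$ of the orbit together span $\R^d$. By the principal orbit theorem for proper actions \cite[Chapter~2]{DK}, almost every point of $\OO$ is regular.

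Let $\xi$ be regular, and let $S$ be any complement of $T_\xi$ consisting of $L$-fixed vectors. Then a small neighbourhood $Z$ of $\xi$ in $\xi+S$ is a slice. Indeed, the above map is a local diffeomorphism at $(L,\xi)$. If $h_n\cdot z_n=z_n'$ with $z_n,z_n'\to\xi$ in $\xi+S$, properness gives $h_nL\to L$, so that $h_n\in L$ for large $n$.

\subsection{Multiplicities}\label{mult}
Fix a slice $(Z,L)$. There is a smooth positive density $\nu$ on $Z$ such that $d\xi=|\det h|^{-1}dh\,d\nu(z)$ for $\xi=h\cdot z$. Let $A\subset Z$ be measurable, and let $\tau\in\widehat L$ have dimension $d_\tau$. The representation $\pi_{A,\tau}$ acts on the functions $f\in L^2(H\times A,dh\,d\nu;\mathbb C^{d_\tau})$ with $f(hl,z)=\tau(l)^{-1}f(h,z)$ by
\[
\pi_{A,\tau}(bk)f(h,z)=e^{-2\pi i\scal b{h\cdot z}}f(k^{-1}h,z).
\]
Plancherel's theorem in $b$, followed by the substitution $s=k^{-1}h$, gives
\[
\|V_uf\|_2^2=\int_A\int_H\int_H|\scal{f(h,z)}{u(s,z)}|^2\Delta(s)^{-1}ds\,dh\,d\nu(z).
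\]
By Schur's orthogonality relations on $L$, the vector $u$ is therefore admissible if
\begin{equation}\label{cald}
\int_H\|u(s,z)\|^2\Delta(s)^{-1}ds=d_\tau\qquad\text{for a.e. }z\in A.
\end{equation}

Let $\pi$ live on $\OO$. By Mackey's imprimitivity theorem \cite[Chapter~6]{Fo}, its restriction to the range of $E(H\cdot Z)$ is equivalent to
\[
\bigoplus_{\tau\in\widehat L}\ \bigoplus_{n\geq1}\ \pi_{\{z\,:\,m(z,\tau)\geq n\},\tau}.
\]
The \emph{multiplicity function} $m$ takes values in $\{0,1,\dots,\infty\}$ and is unique almost everywhere. We call $\pi$ \emph{semicontinuous} if, for every slice and all $\tau$ and $n$, the set $\{z:m(z,\tau)\ge n\}$ differs from an open subset of $Z$ by a null set.

\begin{lem}\label{cubes}
Take a family of slices, each with affine coordinates, whose tubes cover almost all of $\OO$. Every semicontinuous representation is a countable direct sum of representations $\pi_{Q,\tau}$, where each $Q$ is an open cube of side at most $1$, relatively compact in one of these slices.
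\end{lem}
\begin{proof}
Choose countably many compact cubes $C_n$ in the given slices such that the sets $H\cdot C_n$ cover almost all of $\OO$. By properness $H\cdot C_n$ is closed in $\OO$, and $H\cdot\partial C_n$ is null. Hence $A_n=\operatorname{int}C_n\setminus\bigcup_{k<n}H\cdot C_k$ is open in its slice, and the sets $H\cdot A_n$ partition $\OO$ up to a null set. Up to a null set, each $A_n\cap\{m(\cdot,\tau)\geq k\}$ is open, hence a disjoint union of open dyadic cubes.
\end{proof}

\section{Main results}\label{main}

Our first theorem needs only Assumption~\ref{A1}.

\begin{thm}\label{T1}
Let $\pi$ live on $\OO$ and be semicontinuous, and let $w$ be slowly growing. Then $\pi$ has an admissible vector whose kernel belongs to $\T_w$.
\end{thm}

For such a vector, the coorbit space $\Co(L^p)$ of \cite{D1} is defined for $1<p<\infty$. By \cite[Sections 3.2 and 4.1]{D1}, the extended voice transform maps it isometrically onto
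\[
\M^p=\{F\in L^p(G):F*K=F\},
\]
and sends $\pi(x)u$ to $K_x=K(x^{-1}\,\cdot\,)$. We say that $u$ has a \emph{stable discretization} if there are a locally finite family $(x_i)$ in $G$ and numbers $\mu_i>0$ such that, for all $1<p<\infty$, the maps
\[
A_p:\M^p\to\ell^p(\mu),\quad F\mapsto(F(x_i))_i,\qquad\quad B_p:\ell^p(\mu)\to\M^p,\quad c\mapsto\sum_i\mu_ic_iK_{x_i}
\]
are bounded and $B_pA_p$ is invertible. In that case $A_p$ has a bounded left inverse and $B_p$ a bounded right inverse. Thus $(\pi(x_i)u)_i$ is a Banach frame and a family of atoms for every $\Co(L^p)$.

\begin{ass}\label{A2}
There are an element $g\in H$ with $\Delta(g)\neq1$, a group $D\subset GL(d,\R)$ which commutes with $H$ and whose dual action preserves $\OO$, and a compact set $\mathcal C$ of regular points, such that:
\begin{enumerate}[i)]
\item $g$ and $D$ are diagonal in a common basis of $\R^d$, and $\operatorname{Ad}(g)$ is diagonalizable over $\R$ on the Lie algebra $\mathfrak h$ of $H$;
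\item the stabilizer of each point of $\mathcal C$ has a conjugate that commutes with $g$;
\item $HD\cdot\mathcal C$ is conull in $\OO$.
\end{enumerate}
\end{ass}

For algebraic groups and $D=\R_+$, conditions i) and ii) are automatic (Lemma~\ref{alg}).

\begin{thm}\label{T2}
Let $\pi$ live on $\OO$. Under Assumption~\ref{A2} the following are equivalent:
\begin{enumerate}[a)]
\item $\pi$ has an admissible vector for which $P_K$ is bounded on $L^p(G)$ for some $p\in(1,\infty)$, $p\neq2$;
\item $\pi$ is semicontinuous;
\item for every slowly growing $w$, there is an admissible vector such that $K\in\T_w$ and $P_K$ is bounded on $L^p(G)$ for all $1<p<\infty$;
\item $\pi$ has an admissible vector with $K\in\T$ and with a stable discretization.
\end{enumerate}
The implications {\rm c)}$\Rightarrow${\rm d)}$\Rightarrow${\rm a)}$\Rightarrow${\rm b)} do not need Assumption~\ref{A2}.
\end{thm}

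The proofs occupy the rest of this section.

\subsection{A kernel for a cube}
Fix a slice $(Z,L)$ of dimension $r$ and a compact set $C\subset Z$, and put $\ell=d-r$. Choose linear coordinates $\xi=(x,y)\in\R^r\times\R^\ell$ in which $Z\subset\{y=y_0\}$, with dual coordinates $b=(b',b'')$. Choose a basis $X_1,\dots,X_\ell$ of a complement in $\mathfrak h$ of the Lie algebra of $L$, and set
\[
\sigma(t)=\exp(t_1X_1)\cdots\exp(t_\ell X_\ell).
\]
For small $t$ and $l\in L$, the products $h=\sigma(t)l$ are coordinates near $L$. In them $\Delta(h)^{-1}dh=\kappa(t)\,dt\,dl$, with $\kappa$ smooth and positive.

Let $Q=\prod_k(a_k,a_k+\rho)\subset C$ with $\rho\le1$, and write $\zeta_k=(z_k-a_k)/\rho$ for $z\in Q$. Take a real $\chi\in C_c^\infty(-1,1)$ with $\sum_{n\in\Z}\chi(\cdot-n)^2=1$. For $j\in\Z^r$ and $n\in\Z$ put
\[
\chi_j(z)=\prod_k\chi\Big(\log_2\frac{\zeta_k}{1-\zeta_k}-j_k\Big),\qquad I_n=\Big\{\zeta\in(0,1):\Big|\log_2\frac\zeta{1-\zeta}-n\Big|<2\Big\}.
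\]
Let $R_j=\{(x,y):x_k\in a_k+\rho I_{j_k}\text{ for all }k\}$. Its sides are comparable to the entries of the matrix $\delta_j=\operatorname{diag}(\rho2^{-|j_k|})$, whose determinant we denote by $|\delta_j|$. For a small constant $c>0$ put
\[
\eps(z)=c\rho\prod_k\zeta_k(1-\zeta_k),\qquad\eps_j=c\rho\,2^{-|j_1|-\dots-|j_r|}.
\]
Then $\eps(z)\asymp\eps_j$ on $Q\cap R_j$, and $\eps_j$ is at most $c$ times each entry of $\delta_j$. If $r=0$, there is one index $j$ and $\rho=1$.

Let $v$ be a unit vector in the space of $\tau\in\widehat L$. Let $\eta\in C_c^\infty(\R^\ell)$ be real and supported in the unit ball, with $\|\eta\|_2=1$. Define
\begin{equation}\label{defu}
u(\sigma(t)l,z)=\Big(\frac{d_\tau}{\kappa(t)\eps(z)^\ell}\Big)^{1/2}\eta\Big(\frac t{\eps(z)}\Big)\tau(l)^{-1}v,
\end{equation}
and $u=0$ elsewhere. By \eqref{cald}, $u$ is admissible for $\pi_{Q,\tau}$. Let $K$ and $K_j$ be the kernels of $u$ and $\chi_ju$. Multiplication by $\chi_j$ commutes with the representation, so $K=\sum K_j$ pointwise and $P_K=\sum P_{K_j}$ strongly on $L^2(G)$. Finally, set
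\[
\varphi(l)=\scal{\tau(l)v}{v},\qquad\psi_j(b)=|\delta_j|\,\eps_j^\ell\,\big(1+|\delta_jb'|+\eps_j|b''|\big)^{-d-1}.
\]

\begin{prop}\label{kernel}
There is a constant $C_0$, independent of $Q$, $\tau$, $v$ and $j$, such that the following holds for all sufficiently small $c$, depending on $\tau$.
\begin{enumerate}[a)]
\item The spectrum of $u$ lies within distance $C_0c$ of $Q$, and the spectrum of $\chi_ju$ lies in $R_j$.
\item $K_j$ is supported on the points $b\sigma(s)l$ with $|s|\le C_0\eps_j$, and there
\begin{equation}\label{Kj}
|K_j(b\sigma(s)l)|\le C_0\,\psi_j(b)\,\eps_j^{-\ell}\,\big(1+d_\tau|\varphi(l)|\big).
\end{equation}
\item $K\in\T_w$ for every slowly growing $w$.
\end{enumerate}
\end{prop}
\begin{proof}
The spectrum of $\chi_ju$ consists of points $\sigma(t)\cdot z$ with $z\in\operatorname{supp}\chi_j$ and $|t|\lesssim\eps_j$. They lie within $O(\eps_j)$ of $z$. On the other hand, the distance from $z$ to the $k$-th pair of faces of $R_j$ is $\gtrsim\rho2^{-|j_k|}\geq\eps_j/c$. This proves a).

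If $K_j(bk)\neq0$, then $k\in\sigma(t)L\sigma(t')^{-1}$ for some $|t|,|t'|\lesssim\eps_j$. As $L$ is compact, $k=\sigma(s)l$ with $|s|\lesssim\eps_j$. For such $k$ write $k^{-1}\sigma(t)=\sigma(t')l'$. Here $t'$ and $l'$ are smooth functions of $(s,t,l)$, equal to $0$ and $l^{-1}$ when $s=t=0$. By \eqref{defu},
\[
K_j(bk)=\iint e^{2\pi i\scal b{\sigma(t)\cdot z}}\,\frac{\chi_j(z)^2}{\eps(z)^\ell}\,\eta\Big(\frac t{\eps(z)}\Big)\eta\Big(\frac{t'}{\eps(z)}\Big)\,d_\tau\varphi(l')\,J\,dt\,dz,
\]
where $J$ is a smooth function of $(s,t,l,z)$ independent of $Q$ and $\tau$.

Take $\xi=(x,y)=\sigma(t)\cdot z$ as the variable of integration. Then $t$ and $z-(x,y_0)$ are smooth functions of $\xi$ that vanish on $y=y_0$. Pick $z_j=(x_j,y_0)\in R_j$ and rescale:
\[
x=x_j+\delta_j\tilde x,\qquad y=y_0+\eps_j\tilde y.
\]
The amplitude is supported in a fixed bounded set of $(\tilde x,\tilde y)$. Recall that $|s|\lesssim\eps_j$, and that the entries of $\delta_j$ lie between $\eps_j$ and $1$. Taylor's formula therefore shows that
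\[
\delta_j^{-1}(z-z_j),\qquad t/\eps_j,\qquad t'/\eps_j
\]
are uniformly bounded on the support, together with their derivatives in $(\tilde x,\tilde y)$ of any given order. The same then holds for $\chi_j(z)$ and $(\eps(z)/\eps_j)^{\pm1}$.

Likewise, $d_\tau(\varphi(l')-\varphi(l^{-1}))$ and its derivatives of order at most $d+1$ are $O_\tau(\eps_j)$, hence at most $1$ if $c$ is small. So the derivatives of the amplitude up to order $d+1$ are $O(\eps_j^{-\ell}(1+d_\tau|\varphi(l)|))$. The rescaling has Jacobian $|\delta_j|\eps_j^\ell$, and $d+1$ integrations by parts give \eqref{Kj}.

For c), fix $p>1$ and $0<\theta<1/p'$. On the support of $K_j$,
\[
w(b\sigma(s)l)\lesssim\eps_j^{-\theta}(1+|\delta_jb'|+\eps_j|b''|)^\theta.
\]
Hence \eqref{Kj} gives, with constants now depending on $Q$, $\tau$ and $c$,
\[
\|K_j\|_{p,w}\lesssim\eps_j^{-\theta}|\delta_j|^{1/p'}\lesssim2^{-(|j_1|+\dots+|j_r|)(1/p'-\theta)}.
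\]
This is summable over $j$.
\end{proof}

\subsection{Proof of Theorem~\ref{T1}}\label{glue}
By Lemma~\ref{cubes} and Proposition~\ref{kernel}, $\pi=\bigoplus_{i\geq1}\pi_i$, where $\pi_i$ has an admissible vector with kernel $K_i\in\T_w$ and compact spectrum $\Omega_i\subset\OO$. Fix $g\in H$ with $\Delta(g)<1$. Conjugating by $g^{n_i}$, we obtain an admissible vector $u_i$ for $\pi_i$ with spectrum $g^{n_i}\cdot\Omega_i$. By \eqref{aut}, its kernel $K_i'$ satisfies
\[
\|K_i'\|_{p,w}\le\Delta(g)^{n_i/p'}\,w(g^{n_i})^2\,\|K_i\|_{p,w},
\]
which tends to zero as $n_i\to\infty$. Moreover, $g^n\to\infty$ in $H$, so by properness $g^n\cdot\Omega_i$ eventually leaves every compact subset of $\OO$.

We can thus choose the $n_i$ successively, as large as we please, so that the spectra of the $u_i$ are disjoint and
\[
\|K_i'\|_{p,w}\le2^{-i}\qquad\text{for }1+1/i\le p\le i+1 .
\]
Since $\|u_i\|=\|K_i'\|_2$, the vector $u=\bigoplus u_i$ is well defined. By \eqref{spec} the isometries $V_{u_i}$ have orthogonal ranges. Hence $u$ is admissible, and its kernel $\sum K_i'$ belongs to $\T_w$. \qed

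\subsection{Boundedness of the projection}
We prove b)$\Rightarrow$c) in Theorem~\ref{T2}. Replacing $g$ by $g^{\pm2}$, we may assume that $\Delta(g)<1$ and that the eigenvalues in Assumption~\ref{A2}~i) are positive.

\smallskip\noindent\emph{Step 1: choice of the vector.}
Let $\xi^0$ be a regular point whose stabilizer $L$ commutes with $g$. The fixed space of $L$ is spanned by common eigenvectors of the dual actions of $g$ and $D$. So there is a slice through $\xi^0$ in the directions of some of them. We can then choose the coordinates $(x,y)$ so that $g$ and $D$ are diagonal, and the $X_k$ so that $\operatorname{Ad}(g)X_k=\lambda_kX_k$.

Since $\Delta=1$ on $L$, we have $g\cdot\xi^0\neq\xi^0$. Hence there is a coordinate $\xi_*$ with $\xi^0_*\neq0$ on which $g$ has an eigenvalue different from $1$. Shrink the slice so that it is relatively compact in a larger one and $2/3<\xi_*/\xi^0_*<3/2$ on it.

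By compactness, the tubes of finitely many such \emph{model slices} cover $\mathcal C$. Their images under $D$ are slices, whose tubes cover almost all of $\OO$. Let $\gamma\in D$ act on $G$ by $bh\mapsto(\gamma b)h$. Then Lemma~\ref{cubes} gives
\[
\pi\simeq\bigoplus_i\pi_{Q_i,\tau_i}\circ\gamma_i^{-1},
\]
with $\gamma_i\in D$ and each $Q_i$ a cube in a model slice. For $\pi_{Q_i,\tau_i}$ take the vector \eqref{defu}, with $v$ given by Lemma~\ref{compact}, and call $K_{ij}$ the pieces of its kernel. We take $c$ so small that $C_0c\le1$ and that $1/2\le\xi_*/\xi_*^0\le2$ on the spectrum.

The weights $w\circ\gamma_i$ are slowly growing, so Section~\ref{glue} applies. It yields an admissible vector with $K\in\T_w$ and
\[
P_K=\sum_{i,j}P_{ij},\qquad P_{ij}F=F*K_{ij}^{\alpha_i},\qquad\alpha_i(x)=g^{n_i}\gamma_i(x)g^{-n_i}.
\]
It suffices to bound the sum over the indices $i$ belonging to one model slice, so we consider only these. Let $J_i$ be the interval $[1/2,2]\,(\alpha_i\cdot\xi^0)_*$. As $n_i\to\infty$ it moves to $0$ or to infinity. We may therefore also require that the $J_i$ be disjoint.

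\smallskip\noindent\emph{Step 2: a square function.}
Call a family of intervals \emph{lacunary} if there is a point $a$ such that each member meets at most $10$ of the intervals $a\pm[2^n,2^{n+1}]$, $n\in\Z$, and each of these meets at most $10$ members. Let $\mathcal I_i$ be lacunary families, and let $\Pi_I$ act in one fixed coordinate. Then, for $1<p<\infty$,
\begin{equation}\label{LP}
\Big\|\Big(\sum_i\sum_{I\in\mathcal I_i}|\Pi_IF_i|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum_i|F_i|^2\Big)^{1/2}\Big\|_p .
\end{equation}
Indeed, modulating each $F_i$ moves all the points $a$ to $0$. Then \eqref{LP} follows from Fubini's theorem and the $\ell^2$-valued forms of the Littlewood--Paley inequality and of M.~Riesz's theorem for arbitrary intervals \cite[Chapter~IV]{St}.

Let $\Pi_{ij}$ be the multiplier of the set $(\alpha_i\cdot R_{ij})\cap\{\xi_*\in J_i\}$, where $R_{ij}$ is the set $R_j$ attached to $Q_i$. By \eqref{spec} and Proposition~\ref{kernel}~a), $P_{ij}=\Pi_{ij}P_{ij}\Pi_{ij}$. The family $(J_i)$ is lacunary. Any affine image of $(I_n)_{n\in\Z}$ is the union of two lacunary families, and the $\alpha_i$ are diagonal. Applying \eqref{LP} once in the coordinate $\xi_*$ and then in $x_1,\dots,x_r$, we obtain
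\begin{equation}\label{SQ}
\Big\|\Big(\sum_{i,j}|\Pi_{ij}F|^2\Big)^{1/2}\Big\|_p\lesssim\|F\|_p,\qquad1<p<\infty.
\end{equation}

\smallskip\noindent\emph{Step 3: a maximal function.}
We claim that $MF=\sup_{i,j}|F|*|K_{ij}^{\alpha_i}|$ is bounded on $L^q(G)$ for $1<q\le\infty$. The automorphism $\alpha_i$ fixes $L$ and sends $\exp(sX_k)$ to $\exp(s\lambda_k^{n_i}X_k)$. By \eqref{aut} and \eqref{Kj}, $|F|*|K_{ij}^{\alpha_i}|(x)$ is at most a constant times
\[
\int_{\R^d}\psi_j(b)\,\eps_j^{-\ell}\int_{|s|\le C_0\eps_j}\int_L\big|F\big(x\,\alpha_i(b)\,\alpha_i(\sigma(s))\,l\big)\big|\,\big(1+d_{\tau_i}|\varphi_i(l)|\big)\,dl\,ds\,db .
\]
The function $\psi_j$ is dominated by a sum, with coefficients $O(2^{-n})$, of normalized indicators of centred boxes with sides parallel to the axes. The map $\alpha_i$ preserves this class of boxes. Consequently
\[
MF\lesssim M_0M_1\cdots M_\ell M_LF,
\]
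with the following operators:
\begin{itemize}
\item $M_0$ is the strong maximal operator in the variable $b$ of $x=hb$;
\item $M_kF(x)=\sup_R(2R)^{-1}\int_{-R}^R|F(x\exp sX_k)|\,ds$, where $R>0$ if $\lambda_k\neq1$, and $0<R\le1$ if $\lambda_k=1$;
\item $M_LF(x)=\sup_i\int_L|F(xl)|(1+d_{\tau_i}|\varphi_i(l)|)\,dl$.
\end{itemize}
The operator $M_0$ is bounded on $L^q$, and so is $M_L$, by Lemma~\ref{compact} on each coset.

If $\lambda_k\neq1$, then $\Delta(\exp sX_k)=\Delta(\exp s\lambda_kX_k)$ forces $\Delta(\exp sX_k)=1$. Right translation by $\exp sX_k$ then preserves the Haar measure, and $M_k$ is bounded by Calder\'on's transference of the Hardy--Littlewood theorem \cite{Ca}. If $\lambda_k=1$, the same transference involves only translations with $|s|\le2$, which are uniformly bounded on $L^q(G)$. This proves the claim. Taking $F=1$, we also see that the $L^1$ norms of the kernels $K_{ij}^{\alpha_i}$ are uniformly bounded.

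\smallskip\noindent\emph{Step 4: conclusion.}
Let $p>2$. By the Cauchy--Schwarz inequality, $|P_{ij}F|^2\lesssim|F|^2*|K_{ij}^{\alpha_i}|$. Each $|K_{ij}^{\alpha_i}|$ is invariant under inversion, so for $\omega\geq0$
\[
\int_G\sum_{i,j}|P_{ij}F_{ij}|^2\,\omega\lesssim\int_G\sum_{i,j}|F_{ij}|^2\,M\omega .
\]
Taking $\omega\in L^{(p/2)'}$ and using Step 3 gives
\[
\Big\|\Big(\sum|P_{ij}F_{ij}|^2\Big)^{1/2}\Big\|_p\lesssim\Big\|\Big(\sum|F_{ij}|^2\Big)^{1/2}\Big\|_p.
\]
Together with \eqref{SQ}, this yields for $F,F'\in C_c(G)$
\[
\Big|\sum_{i,j}\scal{P_{ij}F}{F'}\Big|=\Big|\sum_{i,j}\scal{P_{ij}\Pi_{ij}F}{\Pi_{ij}F'}\Big|\lesssim\|F\|_p\|F'\|_{p'} .
\]
Thus $P_K$ is bounded on $L^p(G)$. The case $p<2$ follows because $P_K$ is self-adjoint. \qed

\subsection{Necessity of semicontinuity}
We prove a)$\Rightarrow$b). Use the coordinates $x=bh$ to write $L^2(G)=L^2(\R^d;\mathcal K)$, with $\mathcal K=L^2(H,|\det h|^{-1}dh)$. The projection $P_K$ commutes with left translations. It is therefore a Fourier multiplier in $b$ whose symbol $P(\xi)$ is an orthogonal projection on $\mathcal K$. For $\phi,\phi'\in C_c(H)$, the function $\scal{P(\xi)\phi}{\phi'}$ is a multiplier of $L^p(\R^d)$. Apply Lemma~\ref{LO} to a countable dense family of pairs. It gives a conull set $Y$ on which $P(\cdot)$ is weakly continuous, and hence strongly continuous, since its values are projections.

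Let $U$ be the unitary representation $U(k)\phi(h)=|\det k|^{1/2}\phi(k^{-1}h)$ on $\mathcal K$. Invariance under $H$ means that, for each $k$, $P(k\cdot\xi)=U(k)P(\xi)U(k)^{-1}$ for almost every $\xi$. Fix a slice $(Z,L)$. By Fubini's theorem there are projections $\widetilde P(z)$, commuting with $U(L)$, such that
\[
\widetilde P(z)=U(k)^{-1}P(k\cdot z)U(k)\qquad\text{for a.e. }(k,z)\in H\times Z.
\]
Choose one $k$ for which this identity holds, with $k\cdot z\in Y$, for almost every $z$. Then $\widetilde P$ is strongly continuous on a conull set $Z'\subset Z$.

Now $\pi$ is equivalent to the left regular representation on the range of $P_K$. So $m(z,\tau)$ is the multiplicity of $\tau$ in the range of $\widetilde P(z)$. In other words, $d_\tau m(z,\tau)$ is the rank of $E_\tau\widetilde P(z)$, where $E_\tau$ is the isotypic projection. Rank is lower semicontinuous in the strong topology, so $\{m(\cdot,\tau)\geq n\}\cap Z'$ is relatively open in $Z'$. \qed

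\subsection{Discretization}
The next proposition gives c)$\Rightarrow$d)$\Rightarrow$a) and completes the proof of Theorem~\ref{T2}. Its ``only if'' part is a simple case of the obstruction found in \cite{D2}.

\begin{prop}
An admissible vector with $K\in\T$ has a stable discretization if and only if $P=P_K$ is bounded on $L^p(G)$ for all $1<p<\infty$.
\end{prop}
\begin{proof}
Note that $PF(x)=\scal F{K_x}$. Given a stable discretization and $F\in C_c(G)$, we have $PF\in\M^p$ and $A_pPF=B_{p'}^*F$. Hence $\|PF\|_p\lesssim\|A_pPF\|\lesssim\|F\|_p$.

Conversely, let $P$ be bounded on every $L^p$. Take a locally finite partition of $G$ into relatively compact Borel sets $C_n$, $n\geq1$. The map $x\mapsto K_x$ is continuous into each $L^q$. So we can split $C_n$ into finitely many Borel cells $U_i$, with points $x_i\in U_i$, such that
\[
\|K_x-K_{x_i}\|_q\le\frac{2^{-n-3}}{1+|C_n|}\qquad\text{for }x\in U_i,\quad1+1/n\le q\le n+1 .
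\]
Discard the null cells, and put $\mu_i=|U_i|$ and $AF=\sum_iPF(x_i)1_{U_i}$.

For fixed $p$ and large $n$, the operator $1_{C_n}(A-P)$ has norm at most $2^{-n-3}$ on $L^p$. It is compact for every $n$, because finer cells approximate $1_{C_n}P$ in norm by operators of finite rank. Thus $A-P$ is compact on every $L^p$, and its norm on $L^2$ is at most $1/8$. In particular $A_p$ is bounded, and so is $B_p$, by duality.

The operator $B_pA_p$ is the restriction of $A^*A$ to $\M^p$. It is therefore a compact perturbation of the identity, and it is invertible for $p=2$. For $p<2$, the elements of $\M^p$ are bounded by H\"older's inequality, so $\M^p\subset\M^2$. Hence $B_pA_p$ is injective, and invertible by the Fredholm alternative. The case $p>2$ follows by duality, since the boundedness of $P$ identifies $(\M^p)'$ with $\M^{p'}$.
\end{proof}

\section{Examples}\label{examples}

We call $H$ \emph{algebraic} if it is an open subgroup of the real points of a linear algebraic group and acts through a rational representation. Throughout this section $w$ is slowly growing.

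\subsection{Wavelets}
Let $H\subset GL(d,\R)$ be closed, and let $\pi$ be the quasi-regular representation on $L^2(\R^d)$. If $\OO$ is conull, then $m(z,\tau)=1$ for trivial $\tau$ and $m(z,\tau)=0$ otherwise. So $\pi$ is semicontinuous.

\begin{cor}
If $H$ is algebraic and has an admissible wavelet, then it has one with $K\in\T_w$. If moreover $\R_+H$ has an open dual orbit, there is one which also has a stable discretization. The latter conclusion holds as well for every closed group of diagonal matrices with $|\det|\not\equiv1$.
\end{cor}
\begin{proof}
If an admissible wavelet exists, then $G$ is not unimodular and almost all stabilizers are compact \cite{LWWW}. The algebraic case now follows from Lemma~\ref{alg}. In the diagonal case, let $\OO$ be the complement of the coordinate hyperplanes, $D$ the group of positive diagonal matrices, and $\mathcal C=\{\pm1\}^d$.
\end{proof}

For instance, $\{\operatorname{diag}(2^t,3^{-t})\}$ has coorbit spaces with atomic decompositions for all $1<p<\infty$, although by \cite{GKT} it has no integrable kernel.

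\subsection{Mock metaplectic representations}
Let $H$ act smoothly on $\R^n$ with constant Jacobians $\beta(h)$, and let $\Phi:\R^n\to\R^d$ be $C^1$ and equivariant for the dual action. The mock metaplectic representation on $L^2(\R^n)$ is
\[
\pi(bh)f(x)=\beta(h)^{-1/2}e^{-2\pi i\scal b{\Phi(x)}}f(h^{-1}.x).
\]
This includes the restrictions of the metaplectic representation to triangular subgroups of $Sp(n,\R)$ \cite{DD}.

\begin{cor}
Suppose that $\pi$ has an admissible vector and that $\Phi(x)\in\OO$ for almost every $x$. Then $\pi$ has an admissible vector with $K\in\T_w$. Under Assumption~\ref{A2}, there is one which also has a stable discretization.
\end{cor}
\begin{proof}
By \cite{DD}, the open set $X$ of points where $\Phi$ is a submersion is conull. Lebesgue measure on $X$ disintegrates into measures $\nu_\xi$ on the fibres of $\Phi$, and $\xi\mapsto\int\phi\,d\nu_\xi$ is continuous for $\phi\in C_c(X)$. Thus $\pi$ lives on $\OO$, and on a slice $m(z,\tau)$ is the multiplicity of $\tau$ in $L^2(\nu_z)$.

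Suppose that $m(z_0,\tau)\geq k$. By density and averaging over $L$, there are $k$ equivariant maps from the space of $\tau$ into $C_c(X)$ which are linearly independent as maps into $L^2(\nu_{z_0})$. Their Gram determinant is continuous in $z$, so $m(z,\tau)\geq k$ near $z_0$. Hence $\pi$ is semicontinuous.
\end{proof}

For algebraic $H$, Lemma~\ref{alg} reduces the hypothesis on $\Phi$ to the compactness of the stabilizer of $\Phi(x)$ for almost every $x$.

\subsection{Schr\"odingerlets}
For $n\geq2$, let $G=(\R\rtimes\R_+)\times SO(n)$ act on $L^2(\R^n)$ by
\[
\pi(b,a,R)f(x)=a^{n/4}e^{-2\pi ib|x|^2}f(a^{1/2}R^{-1}x).
\]
Here $\OO=(0,\infty)$ is a single orbit with stabilizer $SO(n)$. Every slice is a point, so $\pi$ is semicontinuous. Assumption~\ref{A2} holds with $g$ a dilation and $D$ trivial. Hence there is an admissible vector with $K\in\T_w$ for which $P_K$ is bounded on all $L^p(G)$, $1<p<\infty$. Its coorbit spaces have the Banach frames sought in \cite{A}, in the weighted sense of Section~\ref{main}.

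\subsection{Band-limited functions}
Let $G=(\R\rtimes\R_+)\times\R^n$, a group with diagonal dilations. Let $\pi$ be the tensor product of an irreducible wavelet representation with the translations on $\{f\in L^2(\R^n):\widehat f=0\text{ off }\Omega\}$. Theorem~\ref{T2} says that (K3) can be achieved for some $p\neq2$ if and only if $\Omega$ is open up to a null set. So the ball is allowed, in contrast with \cite{Fe}. For a Cantor set of positive measure, no admissible vector works.

\section{Appendix: three auxiliary lemmas}

\subsection{Coefficients of compact groups}

\begin{lem}\label{compact}
Let $L$ be a compact Lie group. There are unit vectors $v_\tau$, $\tau\in\widehat L$, such that
\[
F\mapsto\sup_\tau\int_L|F(\,\cdot\,l)|\,d_\tau|\scal{\tau(l)v_\tau}{v_\tau}|\,dl
\]
is bounded on $L^q(L)$ for $1<q\le\infty$.
\end{lem}
\begin{proof}
First let $L$ be connected, with fundamental weights $\omega_1,\dots,\omega_k$. Let $\varrho_i(l)\in[0,\pi/2]$ be the angle by which $l$ moves the highest weight line of the $i$-th fundamental representation. These functions are Lipschitz for a bi-invariant metric. Let $v_\tau$ be a highest weight vector, of weight $\sum t_i\omega_i$ on the semisimple part. Realizing it in a tensor product, we get
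\[
|\scal{\tau(l)v_\tau}{v_\tau}|=\prod_i\cos^{t_i}\varrho_i(l)\lesssim\exp\Big(-\frac12\sum_i(1+t_i)\varrho_i(l)^2\Big).
\]
For $r\in(0,1]^k$ put
\[
B(r)=\{l:\varrho_i(l)\le2r_i\text{ for all }i\},\qquad W(r)=\prod_{\alpha>0}\ \max_{i\in\operatorname{supp}\alpha}r_i^{-2},
\]
where $\operatorname{supp}\alpha$ indexes the simple roots occurring in the positive root $\alpha$. Set $r_i^{(n)}=\min\{2^n(1+t_i)^{-1/2},1\}$. By Weyl's dimension formula, $d_\tau\lesssim W(r^{(0)})\le4^{nN}W(r^{(n)})$, with $N$ the number of positive roots. Therefore
\[
d_\tau|\scal{\tau(\cdot)v_\tau}{v_\tau}|\lesssim\sum_{n\geq0}4^{nN}e^{-4^n/2}\,W(r^{(n)})1_{B(r^{(n)})}.
\]
So it suffices to bound the maximal operator of the kernels $W(r)1_{B(r)}$. There are finitely many orderings, and we may assume $r_1\le\dots\le r_k$.

Let $L_0=L$ and $L_i=\{\varrho_1=\dots=\varrho_i=0\}$. The roots of the subgroup $L_i$ are those whose support avoids $1,\dots,i$. Hence $W(r)=\prod_ir_i^{-e_i}$, where $e_i=\dim L_{i-1}-\dim L_i$. For $i\le k$, let $\mu_i$ be the normalized Haar measure of the ball of radius $A_ir_i$ about the identity in $L_{i-1}$. Let $\mu_{k+1}$ be the Haar measure of $L_k$.

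We claim that, for each $A$, one can choose the constants $A_i,\dots,A_k$ so that $\mu_i*\dots*\mu_{k+1}$ has density $\gtrsim\prod_{j\geq i}r_j^{-e_j}$ on
\[
\{l\in L_{i-1}:\varrho_j(l)\le Ar_j\text{ for all }j\geq i\}.
\]
This is trivial for $i=k+1$, and we argue by downward induction. Take $l$ in this set. The orbit map embeds $L_{i-1}/L_i$ in a projective space, so there is $l_1\in L_i$ at distance $O(Ar_i)$ from $l$. On the ball of radius $r_i$ about $l_1$ in $L_i$ we have $\varrho_j\lesssim(A+1)r_j$ for $j>i$, because $r_i\le r_j$. By induction, $\mu_{i+1}*\dots*\mu_{k+1}$ gives this ball a mass $\gtrsim r_i^{\dim L_i}\prod_{j>i}r_j^{-e_j}$. If $A_i$ is large enough, the whole ball lies within $A_ir_i$ of $l$. Convolving with $\mu_i$, whose density is $\asymp r_i^{-\dim L_{i-1}}$, proves the claim.

The case $i=1$, $A=2$ shows that our maximal operator is dominated by a composition of Hardy--Littlewood operators along the cosets of $L_0,\dots,L_k$. Each of them is bounded on $L^q(L)$.

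For general $L$, let $v_\tau$ be a highest weight vector of an irreducible subspace $\mathcal W$ for the identity component $L^0$. Then $d_\tau\le[L:L^0]\dim\mathcal W$. Choose coset representatives $a$ that preserve the maximal torus and the positive roots. The vector $\tau(a)^{-1}v_\tau$ is annihilated by the positive root vectors, so its projection on $\mathcal W$ is a multiple of $v_\tau$. Hence $|\scal{\tau(al)v_\tau}{v_\tau}|\le|\scal{\tau(l)v_\tau}{v_\tau}|$ for $l\in L^0$, and the connected case applies.
\end{proof}

\subsection{Continuity of multipliers}
The following fact and its proof are due to Lebedev and Olevski\u{\i} \cite{LO1,LO2}. We include the argument for completeness.

\begin{lem}\label{LO}
A Fourier multiplier $m$ of $L^p(\R^d)$, $1<p<\infty$, $p\neq2$, has a continuous restriction to some conull set.
\end{lem}
\begin{proof}
We may assume that $p>2$ and that $m$ is real. Let $Y$ be its set of Lebesgue points. For rationals $a<a'$ put $E_0=Y\cap\{m<a\}$ and $E_1=Y\cap\{m>a'\}$. Each of these sets has density one at all of its points. By symmetry, it suffices to show that $E=E_0\cap\overline{E_1}$ is null. Suppose it is not, and discard the points of $E$ that are not density points.

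For every $N$ and every $A\subset\{1,\dots,N\}$, there is a progression $\xi_k=\xi+k\zeta$, $\zeta\neq0$, with $\xi_k\in E_1$ for $k\in A$ and $\xi_k\in E$ for the other $k\le N$. For $A=\emptyset$ this follows from density. To add an index $k_0$ to $A$, take $\xi'\in E_1$ at a small distance $s$ from $\xi_{k_0}$, and consider the progressions $\xi'+(k-k_0)\zeta'$ with $|\zeta'-\zeta|<s$. For $k\ne k_0$, the $k$-th term ranges over a ball of radius at least $s$ lying within $Ns$ of $\xi_k$. As $\xi_k$ is a density point of the prescribed set, most $\zeta'$ will do.

Test $m$ on $\phi(sx)\sum c_ke^{2\pi i\scal{\xi_k}x}$, with $\widehat\phi\in C_c^\infty$, and let $s\to0$. The $\xi_k$ are Lebesgue points, so the Hausdorff--Young inequality gives de Leeuw's estimate on the circle, uniformly in the progression:
\[
\Big\|\sum c_k\Big(m(\xi_k)-\frac{a+a'}2\Big)e^{ikt}\Big\|_p\lesssim\Big\|\sum c_ke^{ikt}\Big\|_p .
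\]
By Khintchine's inequality, there are signs $c_k$ for which the right side is $O(\sqrt N)$. Take $A=\{k:c_k=1\}$. Then all coefficients on the left exceed $(a'-a)/2$, so the left side is $\gtrsim N^{1-1/p}$. This is a contradiction for large $N$.
\end{proof}

\subsection{Algebraic groups}

\begin{lem}\label{alg}
Let $H$ be algebraic and $G$ nonunimodular. There is a set $\OO$ as in Assumption~\ref{A1}, invariant under positive scalars, which differs from the set of points with compact stabilizer by a null set. Conditions {\rm i)} and {\rm ii)} of Assumption~\ref{A2} hold with $D=\R_+$ and a suitable $g$. If $\R_+H$ has an open dual orbit, then {\rm iii)} holds for a finite set $\mathcal C$.
\end{lem}
\begin{proof}
Let $\ell$ be the maximal orbit dimension. Let $\Xi$ be the interior of the semialgebraic set of points with compact stabilizer and orbit of dimension $\ell$. It contains almost all points with compact stabilizer, and we may assume it is not empty. The map $\Theta(h,\xi)=(\xi,h\cdot\xi)$ on $H\times\Xi$ has compact fibres and an image of dimension $d+\ell$.

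By Hardt's theorem \cite[Section~9.3]{BCR}, the image is a finite union of semialgebraic sets $R_i$ over each of which $\Theta$ is a product. So $\Theta$ is proper near every point outside the closure of $\bigcup_i(\overline{R_i}\setminus R_i)$, a set of dimension less than $d+\ell$. Hence the set $N\subset\Xi\times\Xi$ of points near which $\Theta$ is not proper has dimension less than $d+\ell$. Since $N$ is invariant under $H\times H$, each nonempty fibre of its first projection contains an orbit of dimension $\ell$. The projection of $N$ thus has dimension less than $d$. Removing its closure from $\Xi$ gives $\OO$.

Let $M$ be a maximal compact subgroup of $H$. It contains a conjugate of every compact subgroup, and it lies in a Levi factor \cite{Mo}. The character $\Delta$ is trivial on unipotent, semisimple and compact subgroups. It is therefore nontrivial on the split central torus of the identity component of this Levi factor. The group $M$ acts on this torus through a finite group. Take an element of the identity component of the torus with $\Delta\neq1$, and let $g$ be the product of its $M$-conjugates. Then $\Delta(g)\ne1$, $g$ commutes with $M$, and $g$ is diagonalizable over $\R$ in every rational representation.

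Finally, if $\R_+H$ has an open orbit, then it has finitely many, and their union is conull. Those that meet $\OO$ consist of regular points. Let $\mathcal C$ contain one point of each.
\end{proof}

\begin{thebibliography}{99}
\bibitem{A} G.~S. Alberti, S. Dahlke, F. De Mari, E. De Vito, S. Vigogna, \emph{Continuous and discrete frames generated by the evolution flow of the Schr\"odinger equation}, arXiv:1510.04547.
\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real algebraic geometry}, Springer, 1998.
\bibitem{Ca} A.~P. Calder\'on, \emph{Ergodic theory and translation-invariant operators}, Proc. Nat. Acad. Sci. USA 59 (1968).
\bibitem{CF} A. C\'ordoba, R. Fefferman, \emph{On the equivalence between the boundedness of certain classes of maximal and multiplier operators in Fourier analysis}, Proc. Nat. Acad. Sci. USA 74 (1977).
\bibitem{CFT} B. Currey, H. F\"uhr, K. Taylor, \emph{Integrable wavelet transforms with abelian dilation groups}, arXiv:1507.02782.
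\bibitem{D1} S. Dahlke, F. De Mari, E. De Vito, D. Labate, G. Steidl, G. Teschke, S. Vigogna, \emph{Coorbit spaces with voice in a Fr\'echet space}, arXiv:1402.3917.
\bibitem{D2} S. Dahlke, F. De Mari, E. De Vito, L. Sawatzki, G. Steidl, G. Teschke, F. Voigtlaender, \emph{On the atomic decomposition of coorbit spaces with non-integrable kernel}, arXiv:1807.06380.
\bibitem{D3} S. Dahlke, F. De Mari, E. De Vito, M. Hansen, G. Steidl, G. Teschke, \emph{On coorbit Fr\'echet spaces}, arXiv:2512.17502.
\bibitem{DD} F. De Mari, E. De Vito, \emph{A mock metaplectic representation}, arXiv:1109.5533.
\bibitem{DK} J.~J. Duistermaat, J.~A.~C. Kolk, \emph{Lie groups}, Springer, 2000.
\bibitem{Fe} C. Fefferman, \emph{The multiplier problem for the ball}, Ann. of Math. 94 (1971).
\bibitem{FG} H.~G. Feichtinger, K. Gr\"ochenig, \emph{Banach spaces related to integrable group representations and their atomic decompositions, I}, J. Funct. Anal. 86 (1989).
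\bibitem{Fo} G.~B. Folland, \emph{A course in abstract harmonic analysis}, CRC Press, 1995.
\bibitem{Fu} H. F\"uhr, \emph{Admissible vectors for the regular representation}, arXiv:math/0010051.
\bibitem{FV} H. F\"uhr, J.~T. van Velthoven, \emph{Coorbit spaces associated to integrably admissible dilation groups}, arXiv:1903.11528.
\bibitem{GKT} K. Gr\"ochenig, E. Kaniuth, K.~F. Taylor, \emph{Compact open sets in duals and projections in $L^1$-algebras of certain semi-direct product groups}, Math. Proc. Cambridge Philos. Soc. 111 (1992).
\bibitem{LWWW} R.~S. Laugesen, N. Weaver, G. Weiss, E.~N. Wilson, \emph{A characterization of the higher dimensional groups associated with continuous wavelets}, J. Geom. Anal. 12 (2002).
\bibitem{LO1} V. Lebedev, A. Olevski\u{\i}, \emph{Idempotents of Fourier multiplier algebra}, Geom. Funct. Anal. 4 (1994).
\bibitem{LO2} V. Lebedev, A. Olevski\u{\i}, \emph{$L^p$-Fourier multipliers with bounded powers}, Izv. Math. 70 (2006).
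\bibitem{Mo} G.~D. Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. 78 (1956).
\bibitem{St} E.~M. Stein, \emph{Singular integrals and differentiability properties of functions}, Princeton University Press, 1970.
\end{thebibliography}

\end{document}
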